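\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\vd{\boldsymbol{d}}
\newcommand\vp{\boldsymbol{p}}
\newcommand\vq{\boldsymbol{q}}
\newcommand\vw{\boldsymbol{w}}
\newcommand\vx{\boldsymbol{x}}
\newcommand\vy{\boldsymbol{y}}
\newcommand\rme{\mathrm{e}}
\newcommand\rmi{\mathrm{i}}
\newcommand\rmd{\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bfseries A short proof of the integrability conditions\\
for homogeneous potentials of degree zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casale, Duval, Maciejewski and Przybylska showed that if a rational homogeneous
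potential of degree zero is Liouville integrable with rational first integrals,
then its Hessian at a proper Darboux point is semi-simple and has integer
eigenvalues. We give a short proof which yields both conclusions together.
Commutativity in the differential Galois group provides an invariant
$2\times2$ determinant, and this determinant is a Gaussian times a matrix
polynomial. The leading coefficient of the polynomial gives semi-simplicity,
and the parity of its degree gives integrality.
\end{abstract}

\section{Introduction}

Let $V\in\C(\vq)$, $\vq=(q_1,\dots,q_n)$, be homogeneous of degree $k\in\Z$,
with gradient $V'$ and Hessian $V''$. The Hamiltonian
\begin{equation}\label{eq:ham}
 H=\frac12\sum_{i=1}^n p_i^2+V(\vq)
\end{equation}
generates the system $\dot\vq=\vp$, $\dot\vp=-V'(\vq)$ on $\C^{2n}$, with
complex time. A vector $\vd\ne0$ with $V'(\vd)=\vd$ is known as a proper Darboux
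point. Each such point produces straight line solutions
$(\vq,\vp)=(q\vd,p\vd)$, where
\begin{equation}\label{eq:line}
 \dot q=p,\qquad \dot p=-q^{k-1}.
\end{equation}

For $k\neq0,\pm2$, Morales-Ruiz and Ramis \cite{MRhom} applied their general
theory \cite{MR} to these solutions and found that integrability confines the
eigenvalues of $V''(\vd)$ to an explicit list of rational numbers. Duval and
Maciejewski \cite{DM} later showed that it also restricts the Jordan blocks of
$V''(\vd)$. For $k=0$ the phase curves of \eqref{eq:line} are transcendental.
This case was settled in \cite{CDMP} by the following theorem, which we prove
anew.

\begin{theorem}[Casale, Duval, Maciejewski, Przybylska]\label{thm:main}
Let $V\in\C(\vq)$ be homogeneous of degree zero, and let $\vd$ be a proper
Darboux point of $V$. If the system generated by \eqref{eq:ham} has $n$
functionally independent rational first integrals in involution, then
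\begin{enumerate}
\item the spectrum of $V''(\vd)$ is contained in $\Z$, and
\item $V''(\vd)$ is semi-simple.
\end{enumerate}
\end{theorem}

The proof in \cite{CDMP}, the only earlier one known to us, treats the two
conclusions separately. The first is deduced from the classification of the
Galois groups of the Kummer equation and a count of transcendence degrees. The
second rests on the criterion \cite[Theorem~2.3]{DM} for systems of rank four,
followed by the study of an integral by means of the orthogonality of Hermite
polynomials. We need none of these tools. Besides the general Morales--Ramis
theorem, on which both proofs depend, we use only the Galois correspondence
and Puiseux expansions. One argument covers all eigenvalues and all sizes of
Jordan blocks.

We take from \cite{CDMP} the use of $p$ as the independent variable and, up to
a square root, the base field. The third order equation for products of
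solutions is a classical device of Hermite and Lindemann, see
\cite[Chapters~XIX and~XXIII]{WW}. For a scalar Weber equation the condition
for solvability by quadratures is well known \cite{Rehm,Kovacic}, and our
comparison of leading terms is of the kind used in \cite{Kovacic}. The
invariant determinant is an instance of the standard correspondence between
matrices commuting with the Galois group and elements of the eigenring
\cite{Singer}. Determinants, namely Wronskians, also serve to express
commutativity in \cite{DM}. What shortens the proof is to apply these devices
over the commutative algebra generated by a Jordan block.

Section~\ref{sec:ve} sets up the variational equations. The proof occupies
Sections~\ref{sec:third} and~\ref{sec:det}, and Section~\ref{sec:ex}
illustrates it.

\section{Variational equations}\label{sec:ve}

From now on $k=0$. We use the phase curve
\[
 \gamma(p)=(q\vd,p\vd),\qquad q=\rme^{-p^2/2},\qquad p\in\C .
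\]
Linearisation along $\gamma$ gives $\dot\vx=\vy$,
$\dot\vy=-q^{-2}V''(\vd)\vx$. For functions of $p$, let a prime stand for
$\rmd/\rmd p=-q\,\rmd/\rmd t$. Then
\begin{equation}\label{eq:ve}
 \vx'=-q\vy,\qquad \vy'=q^{-1}V''(\vd)\vx ,
\end{equation}
that is, $\vx''+p\vx'+V''(\vd)\vx=0$. With $\vx=\rme^{-p^2/4}\vw$ this becomes
\begin{equation}\label{eq:weber}
 \vw''=\Bigl(\frac{p^2}{4}+\frac12-V''(\vd)\Bigr)\vw .
\end{equation}
Here and below scalars are identified with scalar matrices.

All solutions of \eqref{eq:ve} are entire. Let $\Xi$ be the fundamental matrix
with $\Xi(0)=1$, and consider the fields of meromorphic functions
\[
 K=\C\bigl(p,\rme^{p^2/4}\bigr),\qquad L=K(\text{entries of }\Xi).
\]
Then $L/K$ is a Picard--Vessiot extension, and $L$ contains the components of
all solutions of \eqref{eq:weber}. Let $\cG$ be its Galois group and
$\cG^\circ$ the identity component. By the Galois correspondence
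\cite[Proposition~1.34]{vdPS}, \emph{an element of $L$ is fixed by $\cG^\circ$
if and only if it is algebraic over $K$.}

\begin{proposition}[Morales--Ramis]\label{pro:mr}
Under the assumptions of Theorem~\ref{thm:main}, the group $\cG^\circ$ is
Abelian.
\end{proposition}

This is also the starting point of \cite{CDMP}. Since the theorem is usually
stated over the field of all meromorphic functions on the phase curve, we
recall why its standard proof works over $K$ when the integrals are rational.

\begin{proof}
The leading term of a rational function at a point is the quotient of the
lowest non-zero homogeneous parts of the Taylor expansions of its numerator
and denominator. We use two general facts, see \cite{MR} or
\cite[Section~3]{MP}. First, given $n$ independent rational functions in
involution, there are $n$ polynomials in them whose leading terms at a
prescribed point are independent and in involution (Ziglin's lemma). Second, an
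algebraic subgroup of $\mathrm{Sp}(2n,\C)$ with $n$ independent rational
invariants in involution has an Abelian identity component.

As $\Xi$ is symplectic, each $\sigma\in\cG$ acts by $\sigma(\Xi)=\Xi M_\sigma$
with $M_\sigma\in\mathrm{Sp}(2n,\C)$. So it suffices to show that the leading
term $f\in\C(\xi)$ at $\gamma(0)$ of a rational first integral $F$ is
$\cG$-invariant. The coordinates of $\gamma$ lie in $K$. Hence, for generic
$p$, the leading term of $F$ at $\gamma(p)$ is given by one element
$F^\circ\in K(\xi)$. The flow preserves $F$, so $F^\circ(\Xi\xi)=f(\xi)$.
Applying $\sigma$ to the coefficients, we get
$f(\xi)=F^\circ(\Xi M_\sigma\xi)=f(M_\sigma\xi)$.
\end{proof}

In a Jordan basis of $V''(\vd)$ the system \eqref{eq:weber} splits into blocks.
Fix a Jordan block $A$, of size $m$ and with eigenvalue $\lambda$. We have to
show that $m=1$ and $\lambda\in\Z$.

The algebra $\cA=\C[A]$ is commutative. Each $X\in\cA$ is a triangular matrix
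whose diagonal entries have a common value $\overline X$. The map
$X\mapsto\overline X$ is a homomorphism, and $X$ is invertible if
$\overline X\neq0$. We study the $\cA$-valued solutions of
\begin{equation}\label{eq:W}
 W''=UW,\qquad U=\frac{p^2}{4}+\frac12-A .
\end{equation}
Their entries lie in $L$, because their columns solve a block of
\eqref{eq:weber}.

\section{Third order equation}\label{sec:third}

Since $\cA$ is commutative, the product $B=W\widetilde W$ of two $\cA$-valued
solutions of \eqref{eq:W} satisfies $B''=2UB+2W'\widetilde W'$. Hence
$B'''=4UB'+2U'B$, that is,
\begin{equation}\label{eq:B}
 B'''=(p^2+2-4A)B'+pB .
\end{equation}
If $B$ is any $\cA$-valued solution of \eqref{eq:B}, then $\overline B$ solves
the same equation for the $1\times1$ block $(\lambda)$. The two results of this
section do not assume integrability and hold for every block, including that
one.

\begin{proposition}\label{pro:lead}
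Let $\rme^{cp^2/2}P$ solve \eqref{eq:B}, where $c\in\C$ and $P$ is a matrix
polynomial of degree $r$ with leading coefficient $P_r\ne0$. Then
\begin{equation}\label{eq:lead}
 c=\pm1,\qquad 1-2\lambda=c(r+1),\qquad AP_r=\lambda P_r .
\end{equation}
In particular, $\lambda$ determines both $c$ and $r$.
\end{proposition}

\begin{proof}
Substitution into \eqref{eq:B} gives
\begin{multline}\label{eq:P}
 P'''+3cpP''+\bigl[(3c^2-1)p^2+3c-2+4A\bigr]P'\\
 +\bigl[(c^3-c)p^3+(3c^2-1-2c+4cA)p\bigr]P=0 .
\end{multline}
The coefficient of $p^{r+3}$ shows that $c^3=c$. The coefficient of $p^{r+1}$
then gives
\[
 (3c^2-1)(r+1)P_r=2c(1-2A)P_r .
\]
This excludes $c=0$. So $c=\pm1$ and $(1-2A)P_r=c(r+1)P_r$. It remains to note
that the only eigenvalue of $1-2A$ is $1-2\lambda$.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $B$ be an $\cA$-valued solution of \eqref{eq:B} whose entries are algebraic
over $K$, and suppose that $b=\overline B$ is not identically zero. Then $m=1$,
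every zero of $b$ is double, and $\lambda\in\Z$.
\end{lemma}

\begin{proof}
We have $K=\C(p)(u)$, where $u=\rme^{p^2/4}$ is transcendental over $\C(p)$. By
the Newton--Puiseux theorem, $B$ has a formal expansion $B=\sum_c u^{2c}Q_c$ in
rational powers of $u$, in which the $Q_c$ are matrices of algebraic functions
of $p$. A derivation extends uniquely to an algebraic extension, so $B$ may be
differentiated term by term, by the rule $(u^{2c}Q)'=u^{2c}(Q'+cpQ)$. As $u$
does not occur in \eqref{eq:B}, each $Q_c$ solves \eqref{eq:P}. That equation
has no finite singular point, so $Q_c$ is entire and, being algebraic, is a
polynomial. Proposition~\ref{pro:lead} allows only one value of $c$. Therefore
\[
 B=\rme^{cp^2/2}P,\qquad b=\rme^{cp^2/2}\,\overline P,
\]
where $P\in\cA[p]$ satisfies \eqref{eq:lead}.

Proposition~\ref{pro:lead} applies to $b$ too, so $\overline P$ has the same
degree $r$ as $P$. Hence $P_r$ is invertible, and $AP_r=\lambda P_r$ gives
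$A=\lambda$. Thus $m=1$.

The function $2bb''-(b')^2-4Ub^2$ is constant, because its derivative is
$2b(b'''-4Ub'-2U'b)=0$. It is also $\rme^{cp^2}$ times a polynomial, with
$c\neq0$, so it vanishes. Consequently $b'=0$ at every zero of $b$. At such a
point $b''\ne0$, since otherwise \eqref{eq:B} would force $b\equiv0$. So all
zeros of $\overline P$ are double, and $r$ is even. By \eqref{eq:lead},
$1-2\lambda$ is an odd integer, that is, $\lambda\in\Z$.
\end{proof}

\section{Invariant determinant}\label{sec:det}

\begin{lemma}\label{lem:det}
If $\cG^\circ$ is Abelian, then there exists a solution $B$ satisfying the
assumptions of Lemma~\ref{lem:alg}.
\end{lemma}

\begin{proof}
Let $W_1$, $W_2$ be the $\cA$-valued solutions of \eqref{eq:W} with
\[
 W_1(0)=W_2'(0)=1,\qquad W_1'(0)=W_2(0)=0 .
\]
Their Wronskian $W_1W_2'-W_1'W_2$ equals $1$, and every $\cA$-valued solution
$W$ equals $W_1W(0)+W_2W'(0)$. An element $\tau\in\cG$, acting on entries,
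maps $\cA$-valued solutions to $\cA$-valued solutions. Hence
\[
 (\tau W_1,\tau W_2)=(W_1,W_2)\,C_\tau ,
\]
where $C_\tau$ is a constant $2\times2$ matrix over $\cA$. Since $\tau$ fixes
the Wronskian, $\det C_\tau=1$. (All determinants are taken over $\cA$.)

Put $w_i=\overline{W_i}$. The product $w_1w_2$ solves \eqref{eq:B} for the
block $(\lambda)$ and has a simple zero at $p=0$. By Lemma~\ref{lem:alg} it is
not algebraic over $K$, so some $\sigma\in\cG^\circ$ moves it. Define
\begin{equation}\label{eq:det}
 B=\det\begin{bmatrix} W_1&W_2\\ \sigma W_1&\sigma W_2\end{bmatrix}.
\end{equation}
This is a difference of products of solutions of \eqref{eq:W}, so it solves
\eqref{eq:B}.

Every $\tau\in\cG^\circ$ commutes with $\sigma$, and therefore multiplies
\emph{both} rows in \eqref{eq:det} on the right by $C_\tau$. Thus
$\tau B=B\det C_\tau=B$, and the entries of $B$ are algebraic over $K$.

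Finally, if $\overline B=w_1\sigma(w_2)-w_2\sigma(w_1)$ were zero, then
$\sigma$ would fix $h=w_2/w_1$. It would then fix $h/h'=w_1w_2$, contrary to
its choice.
\end{proof}

Lemmas~\ref{lem:alg} and~\ref{lem:det} together give the following.

\begin{corollary}\label{cor}
If $\cG^\circ$ is Abelian, then every Jordan block of $V''(\vd)$ has size one
and an integer eigenvalue.
\end{corollary}

In view of Proposition~\ref{pro:mr}, this proves Theorem~\ref{thm:main}.

\section{Examples}\label{sec:ex}

For $m=1$ and $\lambda=0$ the objects of Section~\ref{sec:det} are
\[
 W_1=\rme^{p^2/4},\qquad W_2=\rme^{p^2/4}\int_0^p\rme^{-s^2/2}\,\rmd s .
\]
The automorphism $\sigma$ adds a constant $\kappa\ne0$ to the integral, and
$B=\kappa\,\rme^{p^2/2}$. This agrees with \eqref{eq:lead} for $c=1$, $r=0$.
For $m=2$ and $\lambda=0$, equation \eqref{eq:B} still has the non-zero
solution $\rme^{p^2/2}A$ with entries in $K$. So the condition
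$\overline B\neq0$ in Lemma~\ref{lem:alg} cannot be weakened to $B\ne0$.

Each conclusion of Theorem~\ref{thm:main} can fail while the other holds. Take
$n=3$ and
\[
 V=\frac{\eta}{\zeta}+\frac{a\eta^2+\mu q_3^2}{2\zeta^2},\qquad
 \zeta=\frac{q_1+\rmi q_2}{\sqrt2},\quad \eta=\frac{q_1-\rmi q_2}{\sqrt2},
\]
with $a,\mu\in\C$. In the coordinates $(\zeta,\eta,q_3)$ the gradient of $V$
has components $(\partial_\eta V,\partial_\zeta V,\partial_{q_3}V)$. Hence
$(1,0,0)$ is a proper Darboux point, and the Hessian there is similar to
\[
 \begin{bmatrix}-1&a&0\\0&-1&0\\0&0&\mu\end{bmatrix}.
\]
For integrability with rational first integrals, the first conclusion requires
$\mu\in\Z$ and the second requires $a=0$.

\begin{thebibliography}{99}

\bibitem{CDMP} G.~Casale, G.~Duval, A.~J.~Maciejewski and M.~Przybylska,
Integrability of Hamiltonian systems with homogeneous potentials of degree
zero, \emph{Phys. Lett. A} \textbf{374} (2010), 448--452; arXiv:0903.5199.

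\bibitem{DM} G.~Duval and A.~J.~Maciejewski, Jordan obstruction to the
integrability of Hamiltonian systems with homogeneous potentials,
\emph{Ann. Inst. Fourier} \textbf{59} (2009), 2839--2890; arXiv:0902.0891.

\bibitem{Kovacic} J.~J.~Kovacic, An algorithm for solving second order linear
homogeneous differential equations, \emph{J. Symbolic Comput.} \textbf{2}
(1986), 3--43.

\bibitem{MP} A.~J.~Maciejewski and M.~Przybylska, Differential Galois theory
and integrability, \emph{Int. J. Geom. Methods Mod. Phys.} \textbf{6} (2009),
1357--1390; arXiv:0912.1046.

\bibitem{MR} J.~J.~Morales-Ruiz and J.-P.~Ramis, Galoisian obstructions to
integrability of Hamiltonian systems~I, \emph{Methods Appl. Anal.} \textbf{8}
(2001), 33--95.

\bibitem{MRhom} J.~J.~Morales-Ruiz and J.-P.~Ramis, A note on the
non-integrability of some Hamiltonian systems with a homogeneous potential,
\emph{Methods Appl. Anal.} \textbf{8} (2001), 113--120.

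\bibitem{vdPS} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Linear
Differential Equations}, Springer, Berlin, 2003.

\bibitem{Rehm} H.~P.~Rehm, Galois groups and elementary solutions of some
linear differential equations, \emph{J. Reine Angew. Math.} \textbf{307/308}
(1979), 1--7.

\bibitem{Singer} M.~F.~Singer, Testing reducibility of linear differential
operators: a group theoretic perspective, \emph{Appl. Algebra Engrg. Comm.
Comput.} \textbf{7} (1996), 77--104.

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern
Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
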